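\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{cite}

\def\bbc{\mathbb{C}}
\def\bbr{\mathbb{R}}
\def\tr{\mathrm{tr\,}}
\def\re{\mathrm{Re\,}}
\def\im{\mathrm{Im\,}}
\def\rmd{\mathrm{d}}
\def\rmi{\mathrm{i}}
\def\rme{\mathrm{e}}
\def\diag{\mathrm{diag\,}}
\def\dbar{\overline{\partial}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cB{\mathcal{B}}

\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}

\begin{document}
\title{Cauchy Problem, Stability and Blow-up for a Nonlocal Generalized Heisenberg Ferromagnet Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Cauchy problem for the nonlocal generalized Heisenberg ferromagnet equation of Myrzakulov, Nugmanova, Valchev and Yesmakhanova, for arbitrary Schwartz data over the constant background. Nothing is assumed about eigenvalues or spectral singularities. The solution is given by a linear Fredholm equation. It exists until the determinant of that equation first vanishes, and its amplitude then becomes infinite. We also decide the stability of every stationary solution. If its Jost function has no zero in the closed upper half-plane, all nearby solutions are global, stay close to it and converge to stationary profiles. Otherwise there are arbitrarily small perturbations that blow up in finite time.
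\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

The Heisenberg ferromagnet equation $\mathbf{S}_t=\mathbf{S}\times\mathbf{S}_{xx}$ has a Lax operator in pole gauge \cite{book}. A $3\times3$ operator of the same kind produces the Gerdjikov--Mikhailov--Valchev system \cite{gmv,yantih}. Before any complex conjugation is imposed, that system reads
\begin{equation}
\rmi p_t+(p_x+\cB p)_x=0,\qquad \rmi q_t-(q_x-\cB q)_x=0,\qquad \cB=pq_x,\qquad pq=1,
\label{sys}\end{equation}
where $p=(u,v)$ is a row and $q$ is a column in $\bbc^2$. Its local reduction is $q=(\varepsilon\overline u,\overline v)^T$, $\varepsilon=\pm1$.

Following Ablowitz and Musslimani \cite{ablomus}, Myrzakulov, Nugmanova, Valchev and Yesmakhanova \cite{mnvy} imposed instead
\begin{equation}
q(x,t)=\left(\varepsilon\overline{u(-x,t)},\ \overline{v(-x,t)}\right)^T,
\label{nonloc}\end{equation}
with $(u,v)\to(0,1)$ as $|x|\to\infty$. They found the hierarchy and the conserved densities of this nonlocal equation. They also obtained the solutions with four discrete eigenvalues that arise from one dressing of the background. Later work gave multicomponent versions \cite{val20} and particular solutions of a related matrix equation \cite{val24}. To our knowledge the Cauchy problem for (\ref{sys}), (\ref{nonloc}) has not been treated. The system is quasilinear, and under (\ref{nonloc}) the constraint $pq=1$ does not bound the fields.

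More is known about neighbouring equations. For the nonlocal nonlinear Schr\"odinger equation, Genoud \cite{genoud} showed that solitons are unstable by blow-up, Zhao and Fan \cite{zhaofan} proved global existence for small data, and Rybalko and Shepelsky \cite{rybshe} continued a class of solutions past blow-up. Wang and Yang \cite{wangyang} studied Newell's local long wave--short wave system, whose spectral problem has the same structure as ours, under a no-soliton assumption.

Our purpose is to pass from special solutions of (\ref{sys}), (\ref{nonloc}) to all rapidly decreasing ones. We obtain two results, valid for both signs of $\varepsilon$.
\begin{itemize}
\item Every Schwartz datum has a unique maximal solution, given by a linear integral equation. The solution ends exactly at the first zero of a Fredholm determinant, where its amplitude blows up (Theorem \ref{th1}).
\item The stationary solutions form a family with one arbitrary function. Such a solution is stable if and only if its Jost function $a(\lambda)$ has no zero with $\im\lambda\ge0$. If there is a zero, the solution is a limit of data that blow up in finite time (Theorems \ref{th2} and \ref{th3}).
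\end{itemize}
In particular, data of small total variation give global solutions, while all the stationary solitons of \cite{mnvy} are unstable by blow-up.

Section \ref{laxpair} fixes the Lax pair and recalls the direct scattering problem. Section \ref{cauchy} solves the Cauchy problem. Section \ref{stationary} treats the stable stationary solutions. Section \ref{dressing} develops the dressing transformations with which Section \ref{blowup} proves instability. The last section lists what remains open.

\section{Lax Representation}\label{laxpair}

We write the Lax pair of \cite{mnvy} in a basis $e_1,e_2,e_3$ in which the background is diagonal. Put $J=\diag(1,0,-1)$, $\cE=\diag(1,\varepsilon,1)$ and
\[
O=\frac1{\sqrt2}\begin{pmatrix}1&0&-1\\0&\sqrt2&0\\1&0&1\end{pmatrix},\qquad
H=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix},
\]
\begin{equation}
S=O^T\begin{pmatrix}0&p\\q&0\end{pmatrix}O,\qquad
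A=O^T\begin{pmatrix}0&-\rmi(p_x+\cB p)\\ \rmi(q_x-\cB q)&0\end{pmatrix}O.
\label{SA}\end{equation}
Let $\mathcal M$ be the set of such $S(x)$ with $pq=1$ and with $S-J$ in the Schwartz class. We give it the Schwartz topology. A \emph{solution} is a smooth curve in $\mathcal M$ that satisfies (\ref{sys}). After a scalar factor is removed, the linear problems are
\begin{equation}
\Psi_x=-\rmi\lambda S\Psi,\qquad \Psi_t=(\rmi\lambda A-\rmi\lambda^2S^2)\Psi .
\label{lax}\end{equation}
Their compatibility conditions, $[S,A]=-\rmi(S^2)_x$ and $S_t+A_x=0$, amount to (\ref{sys}).

\begin{rem}\label{converse}\rm
Suppose that (\ref{lax}) is compatible, $S$ is conjugate to $J$, both $S$ and $A$ anticommute with $H$, and $\tr SA=0$. Then $S$ has the form (\ref{SA}) with $pq=\frac12\tr S^2=1$. The first compatibility condition fixes $A$ up to a polynomial in $S$. Anticommutation leaves only a multiple of $S$, and the trace condition removes it. So $A$ is also given by (\ref{SA}), and (\ref{sys}) holds.
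\end{rem}

Throughout, $\lambda^*=-\overline\lambda$. The reduction (\ref{nonloc}) means $S=S^\sharp$, where $S^\sharp(x)=\cE S(-x)^\dagger\cE$. By a row solution we mean a solution of the equations satisfied by the rows of $\Psi^{-1}$. If $S=S^\sharp$ and $X$ is a column solution at $\lambda$, then its \emph{mirror image} $X(-x,t)^\dagger\cE$ is a row solution at $\lambda^*$.

Fix $S\in\mathcal M$. Multiplying the diagonalizing matrix of \cite[Section 5]{mnvy} by a diagonal factor, we get a unique $g(x)$ such that $S=gJg^{-1}$, $g(+\infty)=I$ and $Q=-g^{-1}g_x$ is off-diagonal. It is unimodular and commutes with $H$. The matrix $g(-\infty)$ is diagonal, and $Q$ is a Schwartz function. The substitution $\Psi=g\Phi$ gives the standard problem $\Phi_x=(-\rmi\lambda J+Q)\Phi$.

For real $\lambda$ let $\Psi^\pm\sim\rme^{-\rmi\lambda xJ}$, $x\to\pm\infty$, be the Jost solutions, and write $\Psi^-=\Psi^+T(\lambda)$. Note that $\Psi^\pm(x,0)=T(0)=I$. Set
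\[
f_-=\Psi^-e_1,\quad f_+=\Psi^+e_3,\quad r_+=e_1^T(\Psi^+)^{-1},\quad r_-=e_3^T(\Psi^-)^{-1},
\]
\[
a_1=r_+f_-=T_{11},\qquad a_2=r_-f_+=(T^{-1})_{33}.
\]
We use the following standard consequences of the Volterra equations for $\Phi$; see \cite{bc,book} and \cite[Section 3]{wangyang}. They require nothing of the zeros of $a_1,a_2$.
\begin{enumerate}
\item[(J1)] The functions $\rme^{\rmi\lambda x}f_-$, $\rme^{-\rmi\lambda x}f_+$, $\rme^{-\rmi\lambda x}r_+$, $\rme^{\rmi\lambda x}r_-$ extend holomorphically to $\bbc_+$. They are smooth and bounded on $\bbr\times\overline{\bbc}_+$. Up to nonzero constant factors and errors $O(1/\lambda)$, they equal $ge_1$, $ge_3$, $e_1^Tg^{-1}$, $e_3^Tg^{-1}$. Hence $a_1,a_2$ have nonzero limits at infinity.
\item[(J2)] For $\im\lambda>0$ their $x$-derivatives are Schwartz functions, locally uniformly in $\lambda$. Moreover $\rme^{-\rmi\lambda x}f_+\to a_2e_3$ as $x\to-\infty$, and $\rme^{\rmi\lambda x}r_-\to a_2e_3^T$ as $x\to+\infty$.
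\item[(J3)] $T$ and all its derivatives are bounded, and its off-diagonal entries are Schwartz functions. In the corresponding seminorms $T$ depends continuously on $S$. So do $a_1,a_2$ in the supremum norm on $\overline{\bbc}_+$.
\end{enumerate}
The fundamental analytic solution is
\begin{equation}
\chi=\left(\frac{f_-}{a_1},\ \frac{r_-\times r_+}{a_2},\ f_+\right)\ \text{in }\bbc_+,\qquad
\chi(x,\lambda)=H\chi(x,-\lambda)H\ \text{in }\bbc_- ,
\label{fas}\end{equation}
where the cross product of two rows is read as a column. Where $\chi$ is defined, $\det\chi=1$ and $\chi\rme^{\rmi\lambda xJ}$ is bounded in $x$. Also $\chi\rme^{\rmi\lambda xJ}=g+O(1/\lambda)$. The boundary value from above is $\chi_+=\Psi^+N$, where $N$ is lower triangular and unipotent, with
\begin{equation}
N_{21}=T_{21}/a_1,\qquad N_{31}=T_{31}/a_1,\qquad N_{32}=-(T^{-1})_{32}/a_2 .
\label{N}\end{equation}

If $S=S^\sharp$, then $r_\pm$ is the mirror image of $f_\mp$, since the two have the same asymptotics. Evaluating at $x=0$ gives
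\begin{equation}
a_1(\lambda)=f_-(0,\lambda^*)^\dagger\cE f_-(0,\lambda),\qquad
a_2(\lambda)=f_+(0,\lambda^*)^\dagger\cE f_+(0,\lambda).
\label{asym}\end{equation}

\begin{rem}\rm
For $\varepsilon=1$, (\ref{asym}) shows that $a_1,a_2>0$ on the positive imaginary axis. Thus for this sign $\mathcal M$ contains none of the doublet solutions, with imaginary eigenvalues, that were anticipated in \cite{mnvy}.
\end{rem}

\section{Cauchy Problem}\label{cauchy}

In this section we solve (\ref{sys}) for an arbitrary datum in $\mathcal M$. Scattering quantities refer to that datum unless $t$ is displayed. The zeros of $a_1a_2$ may be multiple, real, or infinite in number. We avoid them by using $\chi$ only near infinity, an idea of Zhou \cite{zhou} that was developed by Bilman and Miller \cite{bilmil}. Put $\theta=\lambda xJ+\lambda^2tJ^2$.

\medskip\noindent\textbf{Problem $P(x,t)$.} \emph{Find an entire matrix $\Psi(\lambda)$ with $\Psi(0)=I$ such that $\Psi(\lambda)\chi(0,\lambda)\rme^{\rmi\theta}$ is bounded for large $|\lambda|$.}
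\medskip

By Liouville's theorem $\det\Psi=\rme^{-2\rmi\lambda^2t}$. The quotient of two solutions is therefore entire and bounded, so there is at most one.

Let us first show that $P(x,t)$ is solvable for all $x$ as long as a solution $S$ with the given datum exists. Let $\Psi(x,t,\lambda)$ solve (\ref{lax}) with $\Psi(0,0,\lambda)=I$. It is entire and equals $I$ at $\lambda=0$. Letting $x\to\pm\infty$ in the $t$-equation gives, for real $\lambda$,
\[
\Psi(x,t,\lambda)\Psi^\pm(0,\lambda)=\Psi^\pm(x,t,\lambda)\rme^{-\rmi\lambda^2tJ^2}.
\]
So $a_1,a_2$ are conserved. By (\ref{fas}) and analytic continuation, $\Psi\chi(0,\lambda)\rme^{\rmi\theta}=\chi(x,t,\lambda)\rme^{\rmi\lambda xJ}$, which is bounded at infinity. Since $\Psi$ determines $S$, this also proves uniqueness for the Cauchy problem. The $x$-equation alone shows that $P(x,0)$ is always solvable and returns the datum.

The problem has two symmetries. By (\ref{fas}) and uniqueness, $H\Psi(-\lambda)H=\Psi(\lambda)$. Next, let $\chi^\sharp$ belong to the datum $S^\sharp$. Both sides of
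\[
\chi^\sharp(x,\lambda)=\cE\left[\chi(-x,\lambda^*)^\dagger\right]^{-1}\cE\,d(\lambda)
\]
solve the same $x$-equation, which defines $d$. The matrix $\rme^{-\rmi\lambda xJ}d\,\rme^{\rmi\lambda xJ}$ is bounded in $x$, so $d$ is diagonal for nonreal $\lambda$. It is also bounded at infinity. Hence, if $\Psi$ solves $P(x,t)$ for $S$, then $\cE[\Psi(\lambda^*)^\dagger]^{-1}\cE$ solves $P(-x,t)$ for $S^\sharp$. The same argument with $(x,\overline\lambda)$ in place of $(-x,\lambda^*)$ applies to the local reduction.

We now turn $P$ into a $\dbar$-equation. Write $\langle\lambda\rangle=(1+|\lambda|^2)^{1/2}$. We shall construct a continuous $C:\bbc\to\mathrm{SL}(3,\bbc)$, smooth in each closed half-plane, such that $C$ and $w=C^{-1}\dbar C$ have these properties:
\begin{enumerate}
\item[(C1)] $C(0)=I$. For large $|\lambda|$, the matrix $\chi(0,\lambda)^{-1}C-I$ is rapidly decreasing and vanishes outside $\Omega=\{\langle\lambda\rangle|\im\lambda|\le c\}$, for some $c$.
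\item[(C2)] $w$ is strictly lower triangular in $\bbc_+$ and strictly upper triangular in $\bbc_-$.
\item[(C3)] $w$ vanishes outside $\Omega$, and $|w|\le c_n|\im\lambda|^n\langle\lambda\rangle^{-n}$ for every $n$.
\end{enumerate}
In this construction all Jost functions are taken at $x=0$. For $\lambda\in\overline{\bbc}_+$ let
\[
\mathcal A(\lambda)=\{C\in\mathrm{SL}(3,\bbc):\ Ce_3=f_+,\ r_+C=e_1^T\}.
\]
Near any given point, choose a constant column $b$ and a constant row $b'$ with $r_+b\ne0$ and $b'f_+\neq0$. Since $r_+f_+=0$, the matrix
\[
C_{\rm loc}=\left(\frac{b}{r_+b},\ \frac{b'\times r_+}{b'f_+},\ f_+\right)
\]
lies in $\mathcal A(\lambda)$. It is holomorphic in $\bbc_+$ and smooth up to $\bbr$. The elements of $\mathcal A(\lambda)$ are exactly the products of $C_{\rm loc}$ with lower unipotent matrices on the right. Thus $\mathcal A(\lambda)$ is \emph{convex}. It contains $\chi$ for large $\lambda$, and $\Psi^+$ for real $\lambda$.

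Recall that a Schwartz function on $\bbr$ has an almost analytic extension to the strip $0\le\im\lambda\le1$. The extension and its derivatives decrease rapidly, and its $\dbar$-derivative vanishes to infinite order on $\bbr$. (See \cite{dmm} for non-analytic extensions in inverse scattering.) Define local sections of $\mathcal A$ as follows.
\begin{itemize}
\item Near a point of $\bbc_+$, take $C_{\rm loc}$.
\item Near a real point, write $\Psi^+=C_{\rm loc}N_{\rm loc}$ and extend the entries of the unipotent matrix $N_{\rm loc}$ almost analytically.
\item Near infinity, $\Psi^+=\chi_+N^{-1}$, and $N^{-1}-I$ has Schwartz decay by (\ref{N}). Extend its entries almost analytically, obtaining $\tilde n$, and take $\chi\,[I+\sigma(\langle\re\lambda\rangle\im\lambda)\tilde n]$. Here $\sigma$ is smooth, equals $1$ on $[0,\frac12]$ and vanishes on $[1,\infty)$.
\end{itemize}
By convexity we may glue finitely many of these sections with a partition of unity. The result $C$ equals $\Psi^+$ on $\bbr$, so the formula $C(\lambda)=HC(-\lambda)H$ extends it continuously to $\bbc_-$. Property (C1) is clear. In $\bbc_+$ the third column, the first row and the trace of $w$ vanish, because $f_+$, $r_+$ and $\det C$ are holomorphic. This gives (C2). Any two sections have the same Taylor series at real points, so (C3) holds on bounded sets. It holds at infinity because $\tilde n$ decreases rapidly and $\im\lambda\ge1/(2\langle\lambda\rangle)$ wherever $\sigma'\ne0$.

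On $\Omega$ both $\im\lambda$ and $\im\lambda^2$ are bounded. Hence $\rme^{\pm\rmi\theta}$ is bounded there, locally uniformly in $(x,t)$. By (C1) and Weyl's lemma, $\Psi$ solves $P(x,t)$ if and only if $M=\Psi C\rme^{\rmi\theta}$ is a bounded solution of
\begin{equation}
\dbar M=Mw_{x,t},\qquad w_{x,t}=\rme^{-\rmi\theta}w\,\rme^{\rmi\theta},
\label{dbar}\end{equation}
with $M(0)=I$. The bounded solutions of (\ref{dbar}) are the solutions of
\begin{equation}
(1-\cK)M=M(\infty),\qquad
(\cK M)(\lambda)=\frac1\pi\int_\bbc\frac{M(\zeta)w_{x,t}(\zeta)}{\lambda-\zeta}\,\rmd^2\zeta .
\label{fred}\end{equation}

With respect to area on the Riemann sphere, the kernel of $\cK$ is at most a constant divided by the chordal distance. So $\cK$ is compact on continuous row functions on the sphere, and it depends smoothly on $(x,t)$. The kernels of $\cK^2$ and of $\cK^\dagger\cK$ have at most logarithmic singularities. Therefore $\cK$ lies in the Schatten class of order $4$ on $L^2$, and its fixed vectors in $L^2$ are continuous. The regularized determinant \cite{simon}
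\[
\tau(x,t)={\det}_4(1-\cK)
\]
is thus continuous, and it vanishes exactly when $1-\cK$ is not invertible.

If $P(x,t)$ has a solution $M$, every bounded row solution of (\ref{dbar}) is a constant row times $M$. Since $\det M=1$, no nonzero row solution vanishes at infinity, and so $\tau\ne0$. Conversely, if $\tau\neq0$, put $\hat M=(1-\cK)^{-1}I$. Then $\det\hat M=1$ because $\tr w=0$, and $M=\hat M(0)^{-1}\hat M$ solves the problem. So \emph{$P(x,t)$ is solvable if and only if $\tau(x,t)\ne0$}.

On the set $\tau\ne0$ the function $M$ is smooth in $(x,t)$, and $M=M(\infty)(I+M_1/\lambda+O(\lambda^{-2}))$. The functions
\[
\Psi_x\Psi^{-1}=M_xM^{-1}-\rmi\lambda MJM^{-1},\qquad
\Psi_t\Psi^{-1}=M_tM^{-1}-\rmi\lambda^2MJ^2M^{-1}
\]
are entire, grow polynomially and vanish at $\lambda=0$. Hence (\ref{lax}) holds with
\begin{equation}
S(x,t)=\hat M(x,t,0)^{-1}J\hat M(x,t,0)
\label{formula}\end{equation}
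and $A=-M(\infty)[M_1,J^2]M(\infty)^{-1}$. Clearly $\tr SA=0$, and the $H$-symmetry of $\Psi$ makes $S$ and $A$ anticommute with $H$. By Remark \ref{converse}, (\ref{formula}) satisfies (\ref{sys}).

Consider now the decay in $x$. For $x\ge1$ and bounded $t$, (C2) and (C3) bound every $(x,t)$-derivative of $w_{x,t}$ by
\[
c_n'\langle\lambda\rangle^{-n}|\im\lambda|^n\rme^{-x|\im\lambda|}\le c_n''\langle\lambda\rangle^{-n}x^{-n}.
\]
Thus $\cK$ and its derivatives are $O(x^{-n})$ in norm for every $n$. So $\tau\ne0$ for large $x$, and $S-J$ has Schwartz decay at $+\infty$. Applying this to the datum $S^\sharp$ gives the same at $-\infty$. In particular the zeros of $\tau$ in a strip $|t|\le t_1$ form a compact set, which misses the line $t=0$. There is therefore a largest interval $(t_-,t_+)\ni0$ on which $\tau$ has no zeros, and (\ref{formula}) is a solution on it.

Finally suppose $t_+<\infty$, and let $\tau(x_0,t_+)=0$. Choose $x_1>x_0$ with $\tau(x_1,t_+)\ne0$. Assume that $\int_{x_0}^{x_1}|S(x,t_n)|\,\rmd x$ is bounded along some sequence $t_n\uparrow t_+$. Gronwall's inequality, started at $x_1$, then bounds $M_n=M(x_0,t_n,\cdot)$ on compact sets of $\lambda$. We have $M_n=I+\cK M_n-(\cK M_n)(0)$. Splitting the integral at $|\zeta|=R$, with $R$ large and independent of $n$, gives
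\[
\sup|M_n|\le1+c_R\sup_{|\lambda|\le R}|M_n|+\tfrac12\sup|M_n| .
\]
So $M_n$ is uniformly bounded. By compactness a subsequence converges to a solution of $P(x_0,t_+)$, which is impossible. We have proved the following.

\begin{thm}\label{th1}
Take any datum in $\mathcal M$. Formula (\ref{formula}) satisfies (\ref{sys}) wherever $\tau\ne0$. It is a solution on the largest interval $(t_-,t_+)\ni0$ for which $\tau$ has no zero on $\bbr\times(t_-,t_+)$. Every solution with this datum is a restriction of it. It satisfies the nonlocal (or the local) reduction if the datum does. If $t_\pm$ is finite, then $\sup_x|S(x,t)|\to\infty$ as $t\to t_\pm$.
\end{thm}

\begin{rem}\rm
Under the local reduction with $\varepsilon=1$ we have $|u|^2+|v|^2=1$. So that system has a unique global solution for every datum in $\mathcal M$.
\end{rem}

\section{Stationary Solutions}\label{stationary}

From now on all data obey (\ref{nonloc}). Here we describe the stationary solutions and prove the stable half of the dichotomy.

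If $p_t=0$, then $p_x+\cB p$ is constant in $x$, hence zero, and so $u=0$. Conversely, every element of $\mathcal M$ with
\[
u=0,\qquad v=v_0(x),\qquad v_0(x)\overline{v_0(-x)}=1
\]
is stationary, because $\cB=-v_0'/v_0$. The corresponding matrix $S_0$ has zero second row and column, $S_0^2=J^2$ and $A=0$. The spectral problem reduces to a $2\times2$ one on the span of $e_1,e_3$. Thus $a_1=a_2$, and we call this the \emph{Jost function} $a(\lambda)$. At a zero of $a$ we have $f_-\propto f_+$ and $r_-\propto r_+$. By (\ref{asym}), for either $\varepsilon$,
\begin{equation}
a(\lambda^*)=\overline{a(\lambda)},\qquad a(\rmi\kappa)>0\quad(\kappa\ge0).
\label{noimag}\end{equation}

Assume that $a$ has no zero in $\overline{\bbc}_+$. Quantities belonging to $S_0$ will carry the subscript $0$. The matrix $m_0=\chi_0\rme^{\rmi\lambda xJ}$ and its inverse are bounded in $(x,\lambda)$ and commute with $J^2$. By (J3), a datum near $S_0$ also has zero-free $a_1,a_2$. Its jump matrix
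\[
V=\chi_-^{-1}\chi_+=[HN(-\lambda)H]^{-1}N(\lambda),\qquad V(0)=I,
\]
is then defined on all of $\bbr$. As the datum tends to $S_0$, the difference $V-V_0$ tends to zero in the Schwartz class.

For an entire row or matrix $\Psi$, put $Y=\Psi\chi(0,\lambda)\rme^{\rmi\theta}m_0^{-1}$. This is holomorphic off $\bbr$, with continuous boundary values, and $Y_+=Y_-(I+\Delta_t)$, where
\[
\Delta_t=\rme^{-\rmi\lambda^2tJ^2}\Delta\,\rme^{\rmi\lambda^2tJ^2},\qquad
\Delta=\chi_{0,-}(x,\lambda)\,(V-V_0)\,\chi_{0,+}(x,\lambda)^{-1}.
\]
Since $V-V_0$ vanishes at $\lambda=0$, both $\Delta_t$ and $\Delta_t/\lambda$ are small in $L^1\cap L^\infty(\bbr)$, \emph{uniformly in $x$ and $t$}.

Let $\mathcal C_-$ be the lower boundary value of the Cauchy integral. It has norm $1$ on $L^2(\bbr)$. A row in the kernel of $1-\cK$ gives a row $Y=O(1/\lambda)$, and then $Y_-=\mathcal C_-(Y_-\Delta_t)$. If $\|\Delta\|_\infty\le\frac12$, this forces $Y=0$. Thus $\tau$ has no zeros, and the solution is global.

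For the solution of $P(x,t)$ we have $Y(0)=I$ and $Y=Y_\infty+O(1/\lambda)$, where $Y_\infty=M(\infty)g_0^{-1}$. The function $\rho=Y_\infty^{-1}Y_-$ satisfies $\rho=I+\mathcal C_-(\rho\Delta_t)$, so $\|\rho-I\|_2\le2\|\Delta\|_2$. Letting $\lambda\to0$ along the imaginary axis in Cauchy's formula gives
\begin{equation}
S=Y_\infty S_0Y_\infty^{-1},\qquad
Y_\infty^{-1}=I+\frac1{2\pi\rmi}\int_\bbr\rho\,\Delta_t\,\frac{\rmd\lambda}{\lambda}.
\label{close}\end{equation}
Hence $S-S_0$ is small uniformly on $\bbr^2$.

Now fix $x$ and let $t\to\pm\infty$. The function $\tilde\rho=\rme^{\rmi\lambda^2tJ^2}\rho\,\rme^{-\rmi\lambda^2tJ^2}$ satisfies $\tilde\rho=I+\mathcal C^t(\tilde\rho\Delta)$. Here $\mathcal C^t$ acts on each entry as $\mathcal C_-$ or as $\rme^{\pm\rmi\lambda^2t}\mathcal C_-\rme^{\mp\rmi\lambda^2t}$. These operators have norm $1$ and converge strongly. Indeed, let $h$ be smooth with compact support in one open half-line. By nonstationary phase, the Fourier transform of $\rme^{\mp\rmi\lambda^2t}h$ concentrates in $L^2$ on one half-line. On it the Fourier multiplier of $\mathcal C_-$ is $0$ or $-1$. Such $h$ span a dense set.

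The Neumann series now shows that $\tilde\rho-I$ converges in $L^2$. Hence $\tilde\rho\Delta/\lambda$ converges in $L^1$. By (\ref{close}) and the Riemann--Lebesgue lemma, $Y_\infty$ tends to an invertible matrix that commutes with $J^2$. The limit of $S$ therefore has zero second row and column. This gives the following.

\begin{thm}\label{th2}
Let the Jost function of a stationary solution $(0,v_0)$ have no zero in $\overline{\bbc}_+$. For every $\delta>0$ there is a neighbourhood of $(0,v_0)$ in which every datum has a global solution, with
\[
\sup_{x,t}\big(|u(x,t)|+|v(x,t)-v_0(x)|\big)<\delta .
\]
As $t\to\pm\infty$ this solution converges, at every $x$, to a profile $(0,v_\pm(x))$ with $v_\pm(x)\overline{v_\pm(-x)}=1$.
\end{thm}

\begin{rem}\label{small}\rm
For $v_0=1$, global existence used only that $a_1a_2\ne0$ and $\|V-I\|_\infty\le\frac12$. By the Volterra series both hold when $\|Q\|_{L^1}$ is small. Also $\|Q\|_{L^1}\le\mathrm{const}\int(|u_x|+|v_x|)\,\rmd x$ when that integral is at most $1$. So there is an absolute constant $\delta_0>0$ such that every datum with $\int(|u_x|+|v_x|)\,\rmd x<\delta_0$ has a global solution.
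\end{rem}

\begin{rem}\label{pi}\rm
The hypothesis of Theorem \ref{th2} holds for every positive $v_0$, however large. It also holds whenever
\[
\int_\bbr|v_0'/v_0|\,\rmd x<\pi ,
\]
and the constant $\pi$ is sharp. To see this, write $v_0=\rme^\varphi$. Substitute $\psi_1\mp\psi_3=v_0^{\pm1/2}(z_1\mp z_2)$ for the components of $f_-$. Then
\[
z_1'=-\rmi\lambda z_1+\tfrac12\varphi'z_2,\qquad z_2'=\rmi\lambda z_2+\tfrac12\varphi'z_1 .
\]
At a zero of $a$ the angle $\vartheta=\arctan|z_2/z_1|$ runs from $0$ to $\pi/2$. For real $\varphi$ this is impossible, since $|z_1|^2-|z_2|^2$ is nondecreasing. In general $\vartheta'\le|\varphi'|/2$, which gives the second claim (compare \cite{klaus}).

For sharpness, let $\varphi=\rmi\gamma$ on $(-1,1)$ and $\varphi=0$ elsewhere. Then $a=\cos^2\frac\gamma2+\rme^{4\rmi\lambda}\sin^2\frac\gamma2$, which has zeros in $\bbc_+$ when $\pi/2<\gamma<\pi$. By Hurwitz's theorem a zero persists for smooth even approximations of $\varphi$ with the same total variation $2\gamma$.
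\end{rem}

\section{Dressing Transformations}\label{dressing}

To prove instability we need to dress a nonconstant solution, and to know that a zero of the dressing determinant is a true singularity. We write the dressing of \cite{mnvy,yantih2} in the transfer matrix form of Sakhnovich \cite{sakh}.

Let $S$ be a solution for $t\ge t_0$. Take nonzero column solutions $X_1,\dots,X_n$ at points $\nu_1,\dots,\nu_n$. Let $F_1,\dots,F_n$ be their mirror images in some order, at points $\mu_1,\dots,\mu_n$. Add the columns $HX_j$ at $-\nu_j$ and the rows $F_iH$ at $-\mu_i$, and assume that all $4n$ points are distinct. Collect the vectors in a $3\times2n$ matrix $X$ and a $2n\times3$ matrix $F$, and the points in diagonal matrices $\nu,\mu$. Put
\[
\Gamma_{ij}=\frac{F_iX_j}{\mu_i-\nu_j},\qquad
W(\lambda)=I-X\Gamma^{-1}(\mu-\lambda)^{-1}F,\qquad G(\lambda)=W(0)^{-1}W(\lambda).
\]
The block form of $\Gamma$ gives
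\begin{equation}
\det\Gamma=(-1)^n\det\Gamma^+\det\Gamma^-,\qquad
\Gamma^\pm_{ij}=\frac{F_iX_j}{\mu_i-\nu_j}\pm\frac{F_iHX_j}{\mu_i+\nu_j},\quad i,j\le n.
\label{gpm}\end{equation}
From $\mu\Gamma-\Gamma\nu=FX$ one finds $W(\lambda)^{-1}=I+X(\nu-\lambda)^{-1}\Gamma^{-1}F$ and
\begin{equation}
W(\lambda)^{-1}W(\lambda')=I+(\lambda-\lambda')X(\nu-\lambda)^{-1}\Gamma^{-1}(\mu-\lambda')^{-1}F .
\label{schur}\end{equation}
Also $G(\nu_j)X_j=0$ and $F_iG(\mu_i)^{-1}=0$. The symmetry of the data gives $HG(-\lambda)H=G(\lambda)$ and $\cE G(-x,\lambda^*)^\dagger\cE=G(x,\lambda)^{-1}$. Rescaling the vectors by nonvanishing scalar functions does not change $G$.

Let $\Psi$ be the entire solution of (\ref{lax}) that equals $I$ at a base point where $\det\Gamma\ne0$, and let $G_b$ be the value of $G$ there. The products $F_i\Psi(\mu_i)$ and $\Psi(\nu_j)^{-1}X_j$ are constant. So all residues of $\tilde\Psi=G\Psi G_b^{-1}$ vanish, and $\tilde\Psi$ is entire. As in Section \ref{cauchy}, it satisfies (\ref{lax}) with
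\[
\tilde S=W(0)^{-1}SW(0),\qquad \tilde A=W(0)^{-1}\big(A-[X\Gamma^{-1}F,S^2]\big)W(0).
\]
By Remark \ref{converse}, $\tilde S$ satisfies (\ref{sys}), (\ref{nonloc}) wherever $\det\Gamma\ne0$.

Let $\mathcal S_1$ be the Fr\'echet algebra of functions of $x$ with Schwartz derivative. We call the dressing data \emph{admissible} if the following holds after rescaling. The vectors have entries in $\mathcal S_1$, smoothly in $t$. At each end $x\to\pm\infty$ they tend to nonzero multiples of coordinate vectors. At each end, every coordinate direction occurs as often among the $2n$ rows as among the $2n$ columns.

For admissible data the limits of $\Gamma$ are, up to ordering and scaling, direct sums of Cauchy matrices. So they are invertible, and the limits of $W$ are diagonal. Hence $\tilde S(\cdot,t)\in\mathcal M$ whenever $\det\Gamma(\cdot,t)$ has no zero. We claim:

\medskip\noindent\textbf{(B)} \emph{Suppose the data are admissible, and $\det\Gamma$ has no zero at $t=t_0$ but has one at a later time. Then the solution with datum $\tilde S(\cdot,t_0)$ blows up in finite forward time.}
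\medskip

Let $t_1$ be the first time at which $\det\Gamma$ has a zero, and suppose the solution lives beyond $t_1$. Take the base point at time $t_0$. Then $G=\tilde\Psi G_b\Psi^{-1}$ extends continuously to $t_1$, and it is invertible there for generic $\lambda$. The limit is still rational and bounded at infinity. Its poles are simple, its residue at $\mu_i$ is a column times $F_i$, and $G(\nu_j)X_j=0$. Suppose $\Gamma c=0$ at some point $(x,t_1)$, and put $y(\lambda)=X(\lambda-\nu)^{-1}c$. Then $F_iy(\mu_i)=(\Gamma c)_i=0$. So $Gy$ is entire and vanishes at infinity. Hence $y=0$ and $c=0$, a contradiction. By Theorem \ref{th1} this proves (B).

\begin{rem}\label{source}\rm
The stationary soliton of \cite[Section 4]{mnvy} is the case $S=J$, $n=1$, $\im\mu_1>0$, with $F_1\propto(c_1\rme^{\rmi\mu_1x},0,c_3\rme^{-\rmi\mu_1x})$ and $c_1c_3\ne0$. Its scattering matrix is $G|_{x=+\infty}\,G^{-1}|_{x=-\infty}$. The row $F_1$ has direction $e_1^T$ at $-\infty$ and $e_3^T$ at $+\infty$. So $G_{11}$ has a pole at $\mu_1$ in the first limit only, and therefore $a(\mu_1)=0$.
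\end{rem}

\section{Blow-up Solutions}\label{blowup}

Let $S_0$ now be a stationary solution with $a(k)=0$ for some $k\in\overline{\bbc}_+$. By (\ref{noimag}) we may assume $\re k>0$. We construct data near $S_0$ that blow up. A first dressing makes $S_0$ emit a travelling soliton. A second one slightly shifts one of the two eigenvalues of that soliton, so that its velocity becomes complex. Shifting one eigenvalue of a pair is also the mechanism in \cite{genoud}.

\medskip\noindent\emph{Reduction to a simple nonreal zero.} Replace $v_0$ by $v_0\rme^h$, where $h\in C_c^\infty$ and $h(x)=-\overline{h(-x)}$. The solution stays stationary. The first variation of $S_0$ is $hK(x)$, with $K(\pm\infty)=e_1e_3^T-e_3e_1^T$. The first variation of $a(k)$ is
\[
-\rmi k\int h\,\phi\,\rmd x,\qquad \phi=r_+Kf_-\big|_{\lambda=k}.
\]
This real-linear functional of $h$ maps onto $\bbc$. Otherwise, taking $h=\eta(x)-\overline{\eta(-x)}$ with arbitrary $\eta\in C_c^\infty$, we would get $\zeta\phi(x)=\overline{\zeta\phi(-x)}$ for some $\zeta\ne0$. But $f_-\propto f_+$ and $r_+\propto r_-$, so $\phi\sim c_\pm\rme^{2\rmi k|x|}$ as $x\to\pm\infty$, with $c_\pm\neq0$. That would force $k=k^*$, contrary to $\re k>0$.

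Choose $h=s_1h_1+s_2h_2$, $s\in\bbr^2$, so that $\partial_sa$ is invertible at $(k,0)$. The implicit function theorem gives a continuous $s(\lambda)$ near $k$ in $\overline{\bbc}_+$, smooth in $\bbc_+$, with $s(k)=0$ and $a(\lambda;s(\lambda))=0$. Suppose $(\partial_\lambda a)(\lambda;s(\lambda))$ vanished on a disc. Then $s$ would be constant there, and $a(\cdot\,;s)\equiv0$, contrary to $a(0;s)=1$. So $S_0$ is a limit of stationary solutions with a simple nonreal zero. It suffices to treat these, and we assume
\[
k=\omega+\rmi\kappa,\qquad \omega,\kappa>0,\qquad a'(k)\neq0 .
\]

\medskip\noindent\emph{First dressing.} For $\im\lambda>0$ define solutions of the linear problems for $S_0$ by
\[
f(\lambda)=\rme^{-\rmi\lambda^2t}f_+,\quad r(\lambda)=\rme^{\rmi\lambda^2t}r_-,\quad
X(\lambda)=e_2+f(\lambda),\quad F(\lambda)=\varepsilon e_2^T+r(\lambda).
\]
The mirror images of $f(\lambda)$ and $X(\lambda)$ are $r(\lambda^*)$ and $F(\lambda^*)$. Also $r(\lambda)X(\lambda)=a(\lambda)$. At $\lambda=k$ and $\lambda=k^*$ both $f$ and $r$ decay exponentially at both ends.

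Dress $S_0$ with the column $X(k)$ and the row $F(k^*)$, and denote the result by $\Gamma_1,G_1,S_1$. These data are admissible. As $t\to-\infty$ we have $|\rme^{-\rmi k^2t}|=\rme^{2\omega\kappa t}\to0$, so the vectors tend to $e_2$ and $\varepsilon e_2^T$ in $\mathcal S_1$. For those constant vectors
\begin{equation}
W=\diag\left(1,\ \frac{\lambda^2-k^2}{\lambda^2-k^{*2}},\ 1\right),
\label{w0}\end{equation}
which commutes with $S_0$. Thus $\det\Gamma_1$ has no zeros for very negative $t$, and $S_1(\cdot,t)\to S_0$ in $\mathcal M$ as $t\to-\infty$. If $\det\Gamma_1$ vanishes somewhere, (B) finishes the proof. Assume it does not, so that $S_1$ is global, and fix $t_0$. It remains to approximate $S_1(\cdot,t_0)$ by data that blow up.

\medskip\noindent\emph{Second dressing.} Let $l=\omega+\rmi\kappa'$, with $\kappa'\neq\kappa$ close to $\kappa$. Then $a(l)\ne0$. Dress $S_1$ with the column and the row
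\[
\tilde X(l)=\frac{G_1(l)X(l)}{l-k},\qquad \tilde r=\lim_{\lambda\to k}r(\lambda)G_1(\lambda)^{-1},
\]
and with their mirror images. Denote the result by $\Gamma_2,S_2$.

Let us check that $\tilde r$ exists and that these data are admissible. Near $k$,
\[
G_1(\lambda)^{-1}=\frac{X(k)\eta}{\lambda-k}+R(\lambda),
\]
with a row $\eta$ and a regular part $R$. By (\ref{w0}), at both ends $\eta$ tends to a nonzero multiple of $e_2^T$, and $e_3^TR$ tends to $e_3^T$. Since $r(k)X(k)=a(k)=0$, we get
\[
\tilde r=\big(r'(k)f(k)\big)\eta+r(k)R(k),
\]
where the prime is $\partial_\lambda$. The scalar
\begin{equation}
r'(k)f(k)=a'(k)-r(k)f'(k)
\label{deg}\end{equation}
tends exponentially to $a'(k)$ as $x\to+\infty$. It is $O(|x|\rme^{2\kappa x})$ as $x\to-\infty$.

Let $\ell(x)$ be smooth, equal to $x$ for $x\le-1$ and to $0$ for $x\ge1$. By the above and (J2), the vectors $\rme^{\rmi k\ell}\tilde r$ and $\rme^{-\rmi l\ell}\tilde X(l)$ have entries in $\mathcal S_1$. Both have nonzero limits, in the second coordinate direction at $+\infty$ and in the third at $-\infty$. For their mirror images the ends are exchanged. So the data are admissible.

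Next let $l\to k$ at $t=t_0$. Since $G_1(k)X(k)=0$, the $\mathcal S_1$-valued function $\rme^{-\rmi l\ell}\tilde X(l)$ is holomorphic at $l=k$. Moreover
\[
\tilde r\,\tilde X(k)=\lim_{\lambda\to k}\frac{r(\lambda)X(\lambda)}{\lambda-k}=a'(k)\ne0
\]
for all $x$. Consider the rescaled $4\times4$ matrix $(l-k)\Gamma_2$. Its four entries belonging to the pairs $\pm(k,l)$ and $\pm(l^*,k^*)$ tend in $\mathcal S_1$ to nonzero constants. There is one of them in each row and each column, and all other entries tend to zero. Hence, for $l$ near $k$, $\Gamma_2$ is invertible for all $x$, and $\Gamma_2^{-1}\to0$ in $\mathcal S_1$. It follows that $S_2(\cdot,t_0)\to S_1(\cdot,t_0)$ in $\mathcal M$.

\medskip\noindent\emph{A zero of the determinant.} Fix such an $l$. Let $\Gamma$ be the $6\times6$ matrix built as in Section \ref{dressing} from
\[
\text{the rows }F(k^*),\ r(k),\ F(l^*)\qquad\text{and the columns }X(k),\ f(k^*),\ X(l).
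\]
Two of its quotients are of the form $0/0$, and we define them as limits:
\[
\lim_{\lambda\to k}\frac{r(\lambda)X(k)}{\lambda-k}=r'(k)f(k),\qquad
\lim_{\lambda\to k^*}\frac{F(k^*)f(\lambda)}{k^*-\lambda}=-r(k^*)f'(k^*).
\]
Before these limits are taken, (\ref{schur}) says that the Schur complement of $\Gamma_1$ in $\Gamma$ is the matrix built from the dressed vectors. Hence $\det\Gamma$ is a nonzero constant times $\det\Gamma_1\det\Gamma_2$. By (\ref{gpm}) and (B), it is enough to find a zero of the $3\times3$ determinant $\det\Gamma^+$ with $t>t_0$.

Put $x=2\omega t+\xi$, and let $t\to+\infty$ with $\xi$ bounded. The exponentials $\alpha=\rme^{\rmi lx-\rmi l^2t}$ and $\beta=\rme^{\rmi k^*x+\rmi k^{*2}t}$ have moduli $\rme^{-\kappa'\xi}$ and $\rme^{-\kappa\xi}$. Their product is
\begin{equation}
z=\alpha\beta=\exp\left[-(\kappa+\kappa')\xi+\rmi(\kappa'^2-\kappa^2)t\right].
\label{z}\end{equation}
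Write $r_-=c\,r_+$ at $\lambda=k^*$, where $c\ne0$. Divide the third row by $a(l^*)\rme^{-\rmi l^*x+\rmi l^{*2}t}$, which tends to infinity. Divide the second column by $\rme^{\rmi k^*x-\rmi k^{*2}t}$. By (J2), up to $o(1)$ the rows and columns become
\[
\varepsilon e_2^T+c\beta e_1^T,\quad 0,\quad e_3^T\qquad\text{and}\qquad
e_2+\rme^{\rmi kx-\rmi k^2t}e_3,\quad e_3,\quad e_2+\alpha e_3 .
\]
All of these are bounded. The first exceptional quotient tends to $a'(k)$ by (\ref{deg}). The second, after the rescaling, tends to zero. Indeed $e_1^Te_3=0$, the remainders in $r_+$ and $f_+$ decrease rapidly in $x$, and $\partial_\lambda$ produces only a factor $O(t)$. Thus
\[
\Gamma^+=\begin{pmatrix}
O(1)&\dfrac{c\beta}{2k^*}&\dfrac{2\varepsilon k^*}{k^{*2}-l^2}+\dfrac{cz}{k^*+l}\\[3mm]
a'(k)&0&0\\[1mm]
O(1)&\dfrac1{l^*-k^*}&\dfrac{\alpha}{l^*-l}
\end{pmatrix}+o(1),
\]
and
\[
\det\Gamma^+=\frac{a'(k)}{l^*-k^*}\left[\frac{2\varepsilon k^*}{k^{*2}-l^2}
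-\frac{c\,(l-k^*)(l^*+k^*)}{2k^*(l^*-l)(k^*+l)}\,z\right]+o(1).
\]
Both coefficients in the bracket are nonzero, so it vanishes at exactly one point $z_0\ne0$. Since $\kappa'\ne\kappa$, the map (\ref{z}) is a covering of $\bbc\setminus\{0\}$ by the $(\xi,t)$-plane, periodic in $t$. So the bracket has a periodic sequence of zeros. On a small circle of fixed radius about each of them it is bounded away from zero and has winding number $\pm1$. For large $t$ the $o(1)$ term does not change this winding number, and $\det\Gamma^+$ vanishes inside the circle. This completes the proof of the following.

\begin{thm}\label{th3}
Let the Jost function of a stationary solution $(0,v_0)$ have a zero in $\overline{\bbc}_+$, real or not, of any multiplicity. Then every Schwartz neighbourhood of $(0,v_0)$ contains a datum obeying (\ref{nonloc}) for which $t_+<\infty$ and
\[
\sup_x\big(|u(x,t)|+|v(x,t)|\big)\to\infty\qquad\text{as }t\uparrow t_+ .
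\]
\end{thm}

By Remark \ref{source}, this applies to every nontrivial stationary soliton of \cite{mnvy}. By Remark \ref{pi}, $\pi$ is the largest constant below which $\int|v_0'/v_0|\,\rmd x$ guarantees stability.

\section{Conclusion}

We have solved the Cauchy problem for the nonlocal equation of \cite{mnvy} on the whole Schwartz class over the constant background, see (\ref{fred}) and (\ref{formula}). The lifespan is determined by the zeros of one Fredholm determinant, and a solution can end only through blow-up of its amplitude. For stationary solutions, Theorems \ref{th2} and \ref{th3} leave no undecided case. Either all nearby solutions are global and stay close, or arbitrarily near data blow up.

Some questions remain. We have not found the best constant $\delta_0$ in Remark \ref{small}, the rate of blow-up, or the rate of convergence to $v_\pm$. We have also treated only two components. The multicomponent systems of \cite{val20} have a repeated eigenvalue of $J$ and would need a block version of Section \ref{cauchy}.

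\end{document}
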